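\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\mathcal O}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ba}{\mathbb A}
\newcommand{\bp}{\mathbb P}
\newcommand{\Fq}{\mathbb F_q}
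\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LG}{{}^LG}
\newcommand{\Gd}{\check G_{\mathrm{der}}}
\newcommand{\sV}{\mathsf V}

\begin{document}

\title[Two periods in general position]{Two periods in general position: global invariants and orthogonality relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernstein and Reznikov proposed a global invariant of an automorphic representation with two Gelfand periods, and constructed it for some periods on $\GL(2)$. We carry out their construction for any two strongly tempered periods in general position on any reductive group, and determine the $L$-function which regularizes it. This leads to orthogonality relations. For toric periods, and for Rankin--Selberg and Gan--Gross--Prasad periods outside the lowest ranks, the scalar product of two periods of a tempered representation, truncated at primes of norm $x$, behaves like $(\log x)^{-m}$. Here $m$ counts the common factors of the $L$-functions attached to the two periods. We also show that the local factors need not be rational functions of the prime: for $\SO(4)\times\SO(5)$ they count points on an elliptic curve.
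\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two periods of one representation}
Let $\pi$ be a cuspidal representation of a reductive group $G$ over a number field $k$. A period of $\pi$ along a subgroup with the multiplicity one property is expected to compute a value of an $L$-function. J.~Bernstein and A.~Reznikov \cite{BR} asked how \emph{two} such periods $\CP_1$, $\CP_2$, along subgroups $H_1$, $H_2$, are related. They proposed to integrate $\CP_1$ over $H_2(\ba)$. Formally the result is a multiple $\lambda(\pi)\CP_2$, and $\lambda(\pi)$ is their period invariant.

The integral is an Euler product $\prod_\fp d_\fp$ which does not converge absolutely. To give it a meaning one needs an \emph{$L$-weight}: a ratio of Langlands $L$-values whose local factors agree with $d_\fp$ up to an absolutely convergent product. For opposite Whittaker periods on $\GL(2)$ it is shown in \cite{BR} that $d_\fp=1-q_\fp^{-1}\tr\Ad(\sigma_\fp)$, where $\sigma_\fp$ is the Satake parameter. The weight is then $L(1,\pi,\Ad)^{-1}$. That paper leaves open for which pairs of periods a weight exists, what it is, whether it is unique, and what $\lambda(\pi)$ measures. We answer these questions for tempered $\pi$ and strongly tempered periods in general position.

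Much is known about a single strongly tempered period. Following Waldspurger \cite{Wa1}, Ichino and Ikeda \cite{II} conjectured that its absolute square is a product of local integrals of matrix coefficients; see \cite{SV} for the general framework. The unramified integrals are computed in \cite{II,Ha,LM,Li,Sa,WZ}. The scalar product of two invariant vectors was considered by Gross \cite{Gr}, and has been studied for tori over finite fields in \cite{AJ}. Venkatesh and Wang \cite{VW} recently computed an unramified pairing of two functionals for a product of copies of $\PGL(2)$.

\subsection{General position}
The periods we treat are defined in Section \ref{data}. They include the Whittaker, Hecke, Waldspurger, triple product, Rankin--Selberg, Bessel and Ginzburg--Rallis periods. We call $H_1$ and $H_2$ \emph{transversal} if their orbits on the flag variety $\CB$ of $G$ meet transversally. Any two spherical subgroups become transversal after a generic conjugation. Opposite maximal unipotent subgroups are transversal. So are a torus and a non-associated unipotent subgroup of $\PGL(2)$, a case announced in \cite{BR}.

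\subsection{Local step}
For transversal subgroups, two local periods have a canonical scalar product at every place, and it determines the local map of \cite{BR} (Proposition \ref{localmap}). At an unramified prime this gives
\[
d_\fp=A_{2,\fp}\,c_\fp .
\]
Here $c_\fp$ is the scalar product of the normalized unramified periods. The factor $A_{i,\fp}$ is the Ichino--Ikeda integral for $H_i$ alone. In the examples above it equals $L(\frac12,\pi_\fp,S_i)/L(1,\pi_\fp,\Ad)$ up to factors independent of $\pi$, for a representation $S_i$ of $\LG$. The new quantity is $c_\fp$.

\subsection{Global step}
Our main result, Theorem \ref{weight}, says that there is a unique virtual representation $R$ of $\LG$ such that
\begin{equation}\label{intro1}
c_\fp=L(1,\pi_\fp,R)\bigl(1+O(q_\fp^{-3/2})\bigr)
\end{equation}
for all tempered unramified $\pi_\fp$. Its invariants under the derived group of $\check G$ are given by the universal formula
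\begin{equation}\label{intro2}
R^{\Gd}=-\Hom_{\Gd}(S_1,S_2).
\end{equation}
The representation $R$ is built from the connected components of certain intersections over $\CB$. The Galois group can act on it non-trivially even when $G$, $H_1$ and $H_2$ are split.

The proof has three steps. An unramified period is an integrable function on $\CB(k_\fp)$, at distance $O(q_\fp^{-1/2})$ from the constant function. Transversality makes the scalar product continuous for the $L^1$-norm, uniformly in $\fp$, and this leads to \eqref{intro1}. Finally, the Plancherel formula turns \eqref{intro2} into the vanishing of an integer of size $O(q_\fp^{-1})$.

In the first step we use Denef's method \cite{De}, as it is applied to adelic volumes in \cite{CT}. The idea that $S_i$ comes from varieties of a critical dimension appears in the work of Sakellaridis and Wang \cite{SW}.

\subsection{Period invariant}
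Restrict both periods to the vectors which are unramified at all primes of norm greater than $x$, and let $\la\CP_1,\CP_2\ra_x$ be their scalar product. No $L$-function enters this definition. The invariant $\lambda(\pi)$ is the regularized limit of these numbers, multiplied by the Ichino--Ikeda constant of $\CP_2$ (Section \ref{invariant}).

In the main examples $R$ is equal to its part \eqref{intro2}. We then obtain, with no hypothesis on $L$-functions, the \emph{orthogonality relation}
\begin{equation}\label{intro3}
\la\CP_1,\CP_2\ra_x=\bigl(C+o(1)\bigr)(\log x)^{-m},\qquad x\to\infty,
\end{equation}
where $m$ is the order of the pole of $L(s,\pi,\Hom_{\Gd}(S_1,S_2))$ at $s=1$ (Theorem \ref{orth}). For instance, two transversal Gross--Prasad periods on $\SO(n)\times\SO(n+1)$, $n\ge5$, compute the same $L$-value, and $m=1$. Thus the periods themselves detect whether their $L$-functions have a common factor.

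The existence of $L$-weights is motivated in \cite{BR} by the expectation that $d_\fp$ is a rational function of $q_\fp^{-1/2}$ and $\sigma_\fp$. Theorem \ref{elliptic} shows that this fails, even if the primes are divided into finitely many classes. A weight exists nevertheless, because it involves only the terms of order up to $q_\fp^{-1}$.

\subsection{Structure of the paper}
Section \ref{sec2} constructs the local maps. Section \ref{sec3} contains the main theorem and the global invariant. In Section \ref{sec4} we compute $R$ and prove \eqref{intro3}. Facts about spherical functions are collected in Appendix \ref{app}.

\subsubsection{Notations}
The group $G$ is connected and reductive over $k$. We write $T$ for its abstract Cartan group, $W$ for the Weyl group and $\rho$ for the half-sum of the positive roots. We put $\LG=\check G\rtimes\operatorname{Gal}(k'/k)$, where $k'$ is a sufficiently large finite Galois extension splitting $G$. Elements of $X_*(T)$ are viewed as characters of $\check T$. The compact forms of $\check T$ and $\check G$ are $\check T_c$ and $\check G_c$. We fix a non-trivial character $\psi$ of $\ba/k$.

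A completion of $k$ is denoted by $F$, and $\Xi$ is the Harish-Chandra function of $G(F)$. At a prime $\fp$ we write $\OO$, $\varpi$, $q$ for the ring of integers, a uniformizer and the size of the residue field, and $\tau$ for a Frobenius element. All varieties are given integral models outside a finite set of primes. There we put $K=G(\OO)$ and give $H_i(\OO)$ volume one. A tempered unramified representation has a Satake parameter $\sigma=t\tau$ with $t\in\check T_c$, and its spherical function is $\phi_t$. In estimates valid for almost all $\fp$, the constants do not depend on $\fp$ or $t$.

\section{Periods and their scalar product}\label{sec2}

\subsection{Strongly tempered periods}\label{data}
If a cocharacter $\mu$ acts on a vector space $M$, let $\|\mu\|_M$ be half the sum of the absolute values of its weights.

\begin{definition}
Let $P=LU$ be a parabolic $k$-subgroup of $G$, possibly $G$ itself. Let $H_0\subset L$ be a connected reductive subgroup such that $H=H_0U$ is unimodular. Let $a:H\to\mathbb G_a$ be a homomorphism which, over $\bar k$, is non-zero on each irreducible constituent of the $L$-module $U/[U,U]$. We call $(H,a)$ a \emph{strongly tempered datum} if
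\begin{equation}\label{st}
\kappa(\mu):=\tfrac12\|\mu\|_{\mathfrak l}-\|\mu\|_{\fh_0}>0
\end{equation}
for every non-zero cocharacter $\mu$ of $H_0$ over $\bar k$. We put $\chi=\psi\circ a$. A \emph{period} is an $(H,\chi)$-equivariant functional.
\end{definition}

The examples we have in mind are the Whittaker data ($H_0=1$), tori in forms of $\PGL(2)$, the diagonal in $\PGL(2)^3$, the Bessel models of general linear, unitary and orthogonal groups \cite{GGP}, and the models of \cite{WZ} taken modulo the center.

Twisted periods need no separate treatment. Suppose $\chi_i$ is multiplied by a unitary automorphic character of a torus quotient $C_i$ of $H_i$. We then replace $G$ by $G\times C_1\times C_2$, replace $H_i$ by the graph of $H_i\to C_i$, and make the inverses of the two characters part of $\pi$.

\subsection{The canonical form}\label{form}
The following estimate is proved in Appendix \ref{app}, by the argument that Beuzart-Plessis \cite{BP} uses for unitary groups.

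\begin{lemma*}
For a strongly tempered datum, any completion $F$ and any $\delta>0$,
\begin{equation}\label{conv}
\int_{H(F)}\Xi(h)\,(1+|a(h)|)^{-\delta}\,dh<\infty .
\end{equation}
\end{lemma*}

Let $\iota$ be the central cocharacter of $L/Z_G$ which acts on $U/[U,U]$ with weight one. It normalizes $H$ and dilates $a$. Let $v,v'$ be smooth vectors of a tempered representation. By the lemma,
\[
y\longmapsto\int_{H(F)}\la\pi(h)v,v'\ra\,\psi(-y\,a(h))\,dh
\]
is a tempered distribution on $F$. It is smooth on $F^\times$, because $v$ and $v'$ are smooth under a multiple of $\iota$ which lifts to $G$. Its value at $y=1$ is denoted by $\alpha(v,v')$. This is the usual regularized integral of a matrix coefficient \cite{SV,LM,BP}. It is a Hermitian form, and $\alpha(\cdot,v')$ is a period.

\subsection{Transversality}
Subgroups $H_1,H_2\subset G$ are \emph{transversal} if
\begin{equation}\label{transv}
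\fh_1+\fh_2+\mathfrak b=\fg\qquad\text{for every Borel subalgebra $\mathfrak b$ over $\bar k$.}
\end{equation}
Since $\CB$ is proper, the set of $g$ for which $H_1$ and $gH_2g^{-1}$ are transversal is Zariski open. If both subgroups are spherical, as in all the examples, they have finitely many orbits on $\CB$, and this set is non-empty by Kleiman's theorem.

From now on $(H_1,a_1)$ and $(H_2,a_2)$ are transversal strongly tempered data.

\subsection{Local map}\label{localmap}
Let $\pi$ be an irreducible tempered representation of $G(F)$, with smooth vectors $V$ and distribution vectors $V^{-\infty}$. A period $\ell_i$ for $H_i$ has the form $\la\cdot,\eta_i\ra$, where $\eta_i\in V^{-\infty}$ and $\pi(h)\eta_i=\chi_i(h)\eta_i$. Choose $f_i\in C_c^\infty(H_i(F))$ with $\int f_i\chi_i=1$. The relative character of the two periods is
\[
J(f)=\ell_1(\pi(f)\eta_2)=\sum_v\ell_1(\pi(f)v)\,\overline{\ell_2(v)},\qquad f\in C_c^\infty(G(F)),
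\]
where $v$ runs over an orthonormal basis.

\begin{proposition*}
\
\begin{enumerate}
\item The vectors $\pi(f_1)\eta_2$ and $\pi(f_2)\eta_1$ are smooth.
\item Near the identity $J$ is a continuous function. Its value $\la\ell_1,\ell_2\ra$ at the identity equals both $\ell_1(\pi(f_1)\eta_2)$ and $\overline{\ell_2(\pi(f_2)\eta_1)}$.
\item Suppose that $\ell_2\neq0$ spans the space of $H_2$-periods, so that $\alpha_2=\gamma\,\ell_2\otimes\bar\ell_2$ for a scalar $\gamma$. Then $I(\ell_1):=\alpha_2(\cdot,\pi(f_2)\eta_1)$ does not depend on $f_2$, and
\begin{equation}\label{Iloc}
I(\ell_1)=\gamma\,\la\ell_1,\ell_2\ra\,\ell_2 .
\end{equation}
\end{enumerate}
\end{proposition*}

By Fubini's theorem, $I(\ell_1)(v)=\int_{H_2(F)}\chi_2^{-1}(h)\ell_1(\pi(h)v)\,dh$ whenever this integral converges absolutely. So $I$ is a canonical regularization of the local map of \cite{BR}.

The smoothness of relative characters under condition \eqref{transv} is known; see \cite{AGS,AGM}. We include a short proof, based on Harish-Chandra's submersion principle \cite{HC1}.

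\subsection{Proofs}
Put $T_g=\pi(f_1)\pi(g)\pi(f_2)$, and let $P_0$ be a minimal parabolic $F$-subgroup. We claim that for $\eta\in V^{-\infty}$ and $g$ near $1$, the vector $T_g\eta$ lies in $V$ and depends continuously on $g$.

Let $F$ be archimedean. By the theorems of Casselman and Wallach, $V$ is a closed subspace of the space of smooth sections of a finite rank bundle on $G(F)/P_0(F)$, and $V^{-\infty}$ consists of distributional sections. By \eqref{transv} the map $(h_1,h_2,x)\mapsto(h_1gh_2x,x)$ is a submersion. Hence $T_g$ has a smooth kernel, which is also smooth in $g$. The smooth section $T_g\eta$ is the limit of the vectors $\pi(f)T_g\eta\in V$ as $f$ tends to the delta function, so it lies in $V$.

Let $F$ be non-archimedean. By the Cartan decomposition there are a compact set $\Omega\subset G(F)$ and a compact open subgroup $P^0\subset P_0(F)$ such that $V$ is spanned by $\pi(\Omega)V^{P^0}$. For $x\in\Omega$ the map
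\[
H_2\times H_1\times P_0\to G,\qquad(h_2,h_1,y)\mapsto h_2g^{-1}h_1xy,
\]
is a submersion. So $T_g^*\pi(x)$ acts on $V^{P^0}$ by a function in $C_c^\infty(G(F))$ which is locally constant in $(g,x)$. It follows that for $g$ near $1$ the operator $T_g^*$ is independent of $g$ and maps $V$ into $V^{K'}$, for one compact open subgroup $K'$. Then $T_g$ factors through averaging over $K'$, and the claim follows.

Since $\pi(f_2)\eta_2=\eta_2$, the claim and its analogue with the indices exchanged give (1). By equivariance, $J(f)=\int f(g)\,\ell_1(T_g\eta_2)\,dg$ for $f$ supported near $1$. Exchanging the indices replaces $J(g)$ by $\overline{J(g^{-1})}$. This proves (2), and (3) follows from (2).\qed

\section{The regularizing $L$-function}\label{sec3}

\subsection{Unramified factors}\label{weight}
Let $\pi_\fp$ be tempered and unramified, with unit spherical vector $\one$. Put
\[
A_{i,\fp}=\alpha_i(\one,\one),\qquad
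D_\fp=\bigl\la\alpha_1(\cdot,\one),\alpha_2(\cdot,\one)\bigr\ra,\qquad
c_\fp=\frac{D_\fp}{A_{1,\fp}A_{2,\fp}} .
\]
Thus $c_\fp=\la\ell_1^0,\ell_2^0\ra$, where $\ell_i^0=A_{i,\fp}^{-1}\alpha_i(\cdot,\one)$ takes the value $1$ on $\one$. Under multiplicity one, \eqref{Iloc} reads $I(\ell_1^0)=d_\fp\ell_2^0$ with $d_\fp=A_{2,\fp}c_\fp$. The following theorem does not use multiplicity one.

\begin{theorem*}
For any two transversal strongly tempered data there are unique virtual representations $S_1$, $S_2$, $R$ of $\LG$ such that, for almost all $\fp$ and all tempered unramified $\pi_\fp$,
\begin{align}
A_{i,\fp}&=1+q^{-1/2}\tr S_i(\sigma)+O(q^{-1}),\label{Aexp}\\
c_\fp&=L(1,\pi_\fp,R)\bigl(1+O(q^{-3/2})\bigr).\label{cexp}
\end{align}
They satisfy
\begin{equation}\label{Rinv}
R^{\Gd}=-\Hom_{\Gd}(S_1,S_2).
\end{equation}
If $H_i$ is unipotent for one $i$, then $S_i=0$ and $R=0$.
\end{theorem*}

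\begin{remarks}
1. The last assertion explains the adjoint $L$-function in \cite{BR}: it comes from $A_{2,\fp}$ alone. For opposite Whittaker periods on $\PGL(2)$, formula \eqref{AD} below gives $A_{i,\fp}=1-\phi^{(2)}$ and $D_\fp=1-2\phi^{(2)}+\phi^{(4)}$. Here $\phi^{(j)}$ is the spherical function at distance $j$ in the tree. Macdonald's formula then returns the value $d_\fp=1-q^{-1}\tr\Ad(\sigma)$ of \cite{BR}.

2. Condition \eqref{st} cannot be dropped. Let $H_1$ be the diagonal in $\PGL(2)^2$, and let $H_2$ be its conjugate by $(1,g)$ with $g$ elliptic. The scalar product of the normalized periods on $\pi_\fp\otimes\pi_\fp$ is the character of $\pi_\fp$ at $g$. It vanishes for half of the primes.
\end{remarks}

\subsection{Global map}\label{global}
Let $\pi=\otimes\pi_v$ be cuspidal and tempered at every place. Assume that the local periods of each $\pi_v$ are unique up to scalars. Assume also that the automorphic periods
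\[
\CP_i(\varphi)=\int_{H_i(k)\backslash H_i(\ba)}\chi_i^{-1}(h)\varphi(h)\,dh
\]
converge and are non-zero. Write $\CP_i=\otimes_v\ell_{i,v}$, with $\ell_{i,\fp}=\ell_i^0$ outside a large finite set $\Sigma$. Factor the Petersson product so that $\|\one\|=1$ outside $\Sigma$.

In the examples of Section \ref{data} one has \cite{II,Ha,LM,Li,WZ}
\[
A_{2,\fp}=\Lambda_\fp:=\Delta_\fp\,L(\tfrac12,\pi_\fp,S_2)/L(1,\pi_\fp,\Ad),
\]
where $\Delta_\fp$ is a ratio of Artin factors at positive integers. We need only an $L$-weight $\Lambda$ with $A_{2,\fp}=\Lambda_\fp(1+O(q^{-3/2}))$. Proposition \ref{explicit} provides one for every reductive $H_2$. Theorem \ref{weight} now gives:

\begin{corollary*}
The products
\[
\prod_{\fp\notin\Sigma}\frac{c_\fp}{L(1,\pi_\fp,R)}\qquad\text{and}\qquad\prod_{\fp\notin\Sigma}\frac{d_\fp}{\Lambda_\fp L(1,\pi_\fp,R)}
\]
converge absolutely.
\end{corollary*}

So $\Lambda\cdot L(1,\pi,R)$ is an $L$-weight for the collection of local maps, and the global map is
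\begin{equation}\label{Iglob}
I=\Lambda^\Sigma L^\Sigma(1,\pi,R)\ \bigotimes_{v\in\Sigma}I_v\ \bigotimes_{\fp\notin\Sigma}\frac{I_\fp}{\Lambda_\fp L(1,\pi_\fp,R)} .
\end{equation}
As in \cite{BR}, the partial $L$-values here are defined by analytic continuation. In \eqref{Iglob} and in Section \ref{invariant}, and only there, we assume that they exist and are finite. Normalizing the local measures by differential forms would multiply the weight by Artin factors.

\subsection{Action on automorphic periods. The invariant}\label{invariant}
Let $\Sigma_x$ consist of the archimedean places and the primes of norm at most $x$. For large $x$ put
\[
\la\CP_1,\CP_2\ra_x=\prod_{v\in\Sigma_x}\la\ell_{1,v},\ell_{2,v}\ra .
\]
This is the value at the identity of the distribution $\sum_\varphi\CP_1(\pi(f)\varphi)\overline{\CP_2(\varphi)}$ on $\prod_{v\in\Sigma_x}G(k_v)$, where $\varphi$ runs over an orthonormal basis of the forms in $\pi$ unramified outside $\Sigma_x$. Its regularized limit is
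\[
\la\CP_1,\CP_2\ra=L^\Sigma(1,\pi,R)\prod_{v\in\Sigma}\la\ell_{1,v},\ell_{2,v}\ra\prod_{\fp\notin\Sigma}\frac{c_\fp}{L(1,\pi_\fp,R)} .
\]
Put $\gamma(\pi)=\Lambda^\Sigma\prod_{v\in\Sigma}\gamma_v$, with $\gamma_v$ as in \eqref{Iloc}. This is the ratio of the regularized form $\prod_v\alpha_{2,v}$ to $|\CP_2|^2$. It does not involve $H_1$. For suitable measures, the Ichino--Ikeda conjecture predicts that it is the order of a component group. Multiplying the identities \eqref{Iloc} we obtain:

\begin{corollary*}
We have $I(\CP_1)=\lambda(\pi)\CP_2$ with $\lambda(\pi)=\gamma(\pi)\,\la\CP_1,\CP_2\ra$.
\end{corollary*}

\subsection{Proofs}
We prove Theorem \ref{weight}. Finitely many primes, depending only on the data, are discarded whenever convenient.

\subsubsection{The principal series}
Give $\CB(F)=\CB(\OO)$ its $K$-invariant probability measure, and choose a Borel subgroup $B=TN$ over $\OO$. For $g\in G(F)$ and $y=xB$ with $x\in K$, define $\beta=\beta(g,y)\in X_*(T)^\tau$ by $g^{-1}x\in K\varpi^{-\beta}N(F)$. The unitary principal series with parameter $t\tau$ acts on $L^2(\CB(\OO))$ by
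\[
(\pi(g)u)(y)=\beta(t)\,q^{-\la\rho,\beta\ra}\,u(g^{-1}y).
\]
The representation $\pi_\fp$ is the summand generated by the constant function $\one$. Note that $\|\pi(g)\one\|_{L^1}=\Xi(g)$.

\subsubsection{The basic estimate}\label{basic}
Let $e_1$, $e_2$, $e_+$ denote averaging over $H_1(\OO)$, $H_2(\OO)$ and the kernel $K_+$ of $K\to G(\Fq)$. A bar over a point denotes its reduction, and $\#$ of a variety is its number of $\Fq$-points.

\begin{lemma*}
The operator $e_1e_2$ has the kernel
\begin{equation}\label{kernel}
\mathcal K(y,x)=\frac{\#\CB\cdot\#\{(h_1,h_2)\in H_1\times H_2:\ h_1h_2\bar x=\bar y\}}{\#H_1\,\#H_2}=O(1).
\end{equation}
\end{lemma*}

\begin{proof}
By \eqref{transv}, the morphism $H_1\times H_2\times\CB\to\CB\times\CB$ given by $(h_1,h_2,y)\mapsto(y,h_2^{-1}h_1^{-1}y)$ is smooth over $k$, and hence over $\OO$. Fix $y$. By Hensel's lemma, the uniform measure on a residue class of $H_1(\OO)\times H_2(\OO)$ is mapped to the uniform measure on a residue class of $\CB(\OO)$. This gives the formula. The fibres have dimension $\dim H_1+\dim H_2-\dim\CB$ and form a family of finite type, which gives the bound.
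\end{proof}

In particular $e_1e_2=e_+e_1e_2e_+$. The form $[u_2,u_1]=\int(e_1e_2u_2)\,\overline{u_1}$ is defined for integrable functions, depends only on the $e_+u_i$, and satisfies
\begin{equation}\label{L1}
|[u_2,u_1]|\ll\|u_2\|_{L^1}\|u_1\|_{L^1}.
\end{equation}

\subsubsection{Periods as integrable functions}
Fix one datum $(H,a)$. Let $\omega(h)$ be $1$ if $|a(h)|\le1$, be $-1/(q-1)$ if $|a(h)|=q$, and be $0$ otherwise. This is the average of $\psi(-ya(h))$ over $y\in\OO^\times$. By \eqref{conv} the integral
\[
\xi=\int_{H(F)}\omega(h)\,\pi(h)\one\,dh
\]
converges in $L^1(\CB(\OO))$. We claim that $\alpha(v,\one)=\la v,\xi\ra$ for every $K_+$-fixed vector $v$.

Both sides are unchanged when $v$ is averaged over $U(\OO)$. So we may assume that $v$ is a $U(\Fq)$-invariant function on $\CB(\Fq)$. By the Bruhat decomposition, each $U(\Fq)$-orbit contains a point fixed by $\iota$. Hence $v$ is invariant under translation by $\iota(\OO^\times)$. The cocycle $\beta$ is invariant under conjugation by $\iota(\OO^\times)$, so the matrix coefficient $\la\pi(h)v,\one\ra$ is also invariant. The distribution of Section \ref{form} is therefore constant on $\OO^\times$. Averaging it over $\OO^\times$ and replacing $h$ by $h^{-1}$ gives the claim.

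Now take for $f_i$ in Proposition \ref{localmap} the characteristic function of $H_i(\OO)$. The claim and Lemma \ref{basic} give
\begin{equation}\label{AD}
A_{i,\fp}=\int\xi_i,\qquad D_\fp=[\xi_2,\xi_1].
\end{equation}

\subsubsection{Expansion of one period}
Put $X=H\times\CB$, with the maps $r(h,y)=y$ and $r'(h,y)=h^{-1}y$. By Hironaka's theorem there is a smooth projective $k$-variety $\overline X\supset X$ whose boundary has strict normal crossings over $\bar k$, and on which $r$, $r'$, $a$ extend to morphisms to $\CB$, $\CB$, $\bp^1$. To each geometric component $E$ of the boundary we attach three invariants.
\begin{itemize}
\item The integer $b_E\ge0$ is the order of the pole of $a$ along $E$.
\item An invariant top form on $H$ gives an isomorphism $r^*\Omega^{\rm top}_\CB\to\Omega_X^{\rm top}$ over $X$. Let $o_E$ be its order along $E$.
\item For $x\in X^*(T)$ let $\mathcal L_x$ be the equivariant line bundle on $\CB_{k'}$ such that a Borel subgroup acts on its own fibre by $x^{-1}$. The action of $h^{-1}$ gives an isomorphism $r^*\mathcal L_x\to r'^*\mathcal L_x$ over $X$. Its order along $E$ is $\la x,\theta_E\ra$ for a unique $\theta_E\in X_*(T)$.
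\end{itemize}
These invariants are Galois equivariant. Put
\[
\kappa_E=1+o_E+\la\rho,\theta_E\ra\in\tfrac12\mathbb Z .
\]

A point $z=(h,y)\in X(F)\subset\overline X(\OO)$ meets each $E$ with some multiplicity $n_E\ge0$, and the vector $n=(n_E)$ is $\tau$-invariant. Comparing integral structures on the three pairs of line bundles, we get
\[
\max(1,|a(h)|)=q^{\sum b_En_E},\qquad
\beta(h,y)=\sum n_E\theta_E,
\]
\[
dh\,dy=\frac{q^{\dim X}}{\#X}\,q^{-\sum o_En_E}\,dz,
\]
where $dz$ gives each residue class of $\overline X(\OO)$ the mass $q^{-\dim X}$.

Let $J$ be the support of $n$, and let $X_J$ be the stratum of points lying on exactly the components in $J$. The lifts of a point of $X_J(\Fq)$ which have multiplicities $n$ form a set of $dz$-measure
\[
q^{-\dim X+|J|-\sum n_E}\prod_{j}(1-q^{-|j|}),
\]
where $j$ runs over the $\tau$-orbits in $J$. Let $u_J\ge0$ be the density of the image under $r$ of the uniform probability measure on $X_J(\Fq)$. We view it as a function on $\CB(\OO)$, of integral one. Then
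\begin{equation}\label{denef}
e_+\xi=\sum_n\omega(n)\,\varepsilon_J\prod_E\bigl(\theta_E(t)\,q^{-\kappa_E}\bigr)^{n_E}\,u_J .
\end{equation}
Here $\omega(n)$ is $1$, $-1/(q-1)$ or $0$ according as $\sum b_En_E$ is $0$, $1$ or larger, and
\[
\varepsilon_J=q^{|J|}\,\frac{\#X_J}{\#X}\prod_j(1-q^{-|j|})=O(1).
\]
If $J$ consists of one component, then $\varepsilon_J=1+O(q^{-1/2})$ by the Lang--Weil estimate.

Apply the same computation to the integral \eqref{conv} at one large prime which splits in $k'$. Its convergence gives $\kappa_E+\delta b_E>0$ for every $E$ and every $\delta>0$. Hence $\kappa_E\ge0$ always, and $\kappa_E\ge\frac12$ if $b_E=0$. Let $\Theta$ be the Galois set of components with $b_E=0$ and $\kappa_E=\frac12$.

We now split \eqref{denef} into three parts. The term $n=0$ is $\one$. The terms with $\sum b_En_E=1$ have total $L^1$-norm $O(q^{-1})$, because of the factor $\omega(n)$. The remaining terms add up to $e_+\xi'$, where
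\[
\xi'=\int_{H'}\pi(h)\one\,dh,\qquad H'=\{h\in H(F)\smallsetminus H(\OO):\ |a(h)|\le1\}.
\]
Among these, $\sum\kappa_En_E\ge1$ unless $n$ is the indicator of a single element of $\Theta$. So, with errors measured in $L^1$,
\begin{equation}\label{xi}
\begin{aligned}
e_+\xi&=\one+e_+\xi'+O(q^{-1}),\\
e_+\xi'&=q^{-1/2}\sum_{E\in\Theta^\tau}\theta_E(t)\,u_{\{E\}}+O(q^{-1}).
\end{aligned}
\end{equation}

\subsubsection{Expansion of the scalar product}
Put $s_i(t)=\sum_{E\in\Theta_i^\tau}\theta_E(t)$. By \eqref{AD} and \eqref{xi},
\begin{equation}\label{A1}
A_{i,\fp}=1+q^{-1/2}s_i(t)+O(q^{-1}).
\end{equation}
For $E_i\in\Theta_i$ let $E_i^\circ$ be the open stratum of $E_i$, and put
\[
Z(E_1,E_2)=\{(z_1,z_2,h_1,h_2)\in E_1^\circ\times E_2^\circ\times H_1\times H_2:\ r(z_1)=h_1h_2\,r(z_2)\}.
\]
This variety is smooth over $E_1^\circ\times E_2^\circ$, of relative dimension $\dim H_1+\dim H_2-\dim\CB$. It may be empty. By \eqref{kernel} and the Lang--Weil estimate,
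\[
[u_{\{E_2\}},u_{\{E_1\}}]=\frac{\#\CB\cdot\#Z(E_1,E_2)}{\#E_1^\circ\,\#E_2^\circ\,\#H_1\,\#H_2}
=\bigl|\pi_0(Z(E_1,E_2))^\tau\bigr|+O(q^{-1/2}).
\]
Let $\Pi$ be the Galois set of geometric components of all the $Z(E_1,E_2)$. For a component $C$ of $Z(E_1,E_2)$ put $\theta_C=\theta_{E_2}-\theta_{E_1}$, and let $s_{12}(t)=\sum_{C\in\Pi^\tau}\theta_C(t)$. Then \eqref{L1} and \eqref{xi} give
\begin{equation}\label{prime}
[\xi_2',\xi_1']=q^{-1}s_{12}(t)+O(q^{-3/2}).
\end{equation}

The form $[u_2,u_1]-\int u_2\cdot\overline{\int u_1}$ also satisfies \eqref{L1}, and it vanishes when either argument is constant. Its value on $(\xi_2,\xi_1)$ therefore differs from its value on $(\xi_2',\xi_1')$ by $O(q^{-3/2})$. This yields
\begin{equation}\label{D1}
D_\fp-A_{1,\fp}A_{2,\fp}=q^{-1}\bigl(s_{12}(t)-\overline{s_1(t)}s_2(t)\bigr)+O(q^{-3/2}).
\end{equation}

\subsubsection{Passage to the $L$-group}
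The functions $s_1$, $s_2$, $s_{12}$ depend on $\fp$ only through $\tau$. The left sides of \eqref{A1} and \eqref{D1} depend only on $\pi_\fp$, so they are invariant under the action of $W^\tau$ on $t$. Every $\tau$ is a Frobenius element for infinitely many primes. Letting $q\to\infty$ shows that $s_1$, $s_2$ and $s_{12}$ are $W^\tau$-invariant.

These functions are the traces of $t\tau$ on the monomial representations of ${}^LT$ with bases $\Theta_1$, $\Theta_2$ and $\Pi$. Let $M$ be one of these representations. It defines an $\LG$-equivariant vector bundle on $\check G/\check B$, whose Euler characteristic is a virtual representation of $\LG$.

For generic $t$ the fixed points of $t\tau$ on $\check G/\check B$ are isolated. They are indexed by the elements of $W^\tau$, and these have $\tau$-fixed representatives in $\check G$. By the Atiyah--Bott formula, the trace of $t\tau$ on the Euler characteristic is
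\[
\sum_{w\in W^\tau}m_w(t)\,\tr\bigl(w^{-1}(t)\tau\mid M\bigr),
\]
with coefficients $m_w(t)$ independent of $M$. The case of the trivial bundle shows that $\sum m_w=1$. By the invariance just proved, the sum equals $\tr(t\tau\mid M)$.

We obtain virtual representations $S_1$, $S_2$, $R^+$ with traces $s_1$, $s_2$, $s_{12}$. Put
\[
R=R^+-S_1^*\otimes S_2 .
\]
Then \eqref{A1} is \eqref{Aexp}. Formula \eqref{D1} gives $c_\fp=1+q^{-1}\tr R(\sigma)+O(q^{-3/2})$, which is \eqref{cexp}. Letting $q\to\infty$ again, we see that these estimates determine the characters on every $\check T_c\tau$. This proves uniqueness.

If $H_i$ is unipotent, it lifts to the simply connected cover of the derived group of $G$. Then each $\theta_E$ lies in the coroot lattice, and each $\kappa_E$ is an integer. So $\Theta_i$ and $\Pi$ are empty, and $S_i=R=0$.

\subsubsection{Proof of \eqref{Rinv}}
We have to show that $(R^+)^{\Gd}=0$. The set $H_i'$ is bi-invariant under $H_i(\OO)$, so
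\begin{equation}\label{double}
[\xi_2',\xi_1']=\sum_{h_1\in H_1'/H_1(\OO)}\ \sum_{h_2\in H_2'/H_2(\OO)}\phi_t(h_1^{-1}h_2).
\end{equation}
For $t=1$ the terms are positive and the left side is finite. Since $|\phi_t|\le\phi_1$, the series converges absolutely and uniformly in $t$. (Orbital integrals of matrix coefficients are used in a similar way in \cite{IZ}.)

Let $z$ be a $\tau$-fixed central cocharacter of $G$, that is, a $\tau$-fixed character of $\check G$. We have $\overline{z(t)}\phi_t(g)=\phi_t(\varpi^{-z}g)$. Multiply \eqref{double} by $\overline{z(t)}$ and integrate against the Plancherel measure. By \eqref{planch} the result is the number of pairs with $h_1^{-1}h_2\in\varpi^zK$. By \eqref{prime} this integer is $O(q^{-1})$, so it is zero for large $q$. Using \eqref{prime} once more,
\[
\int\tr R^+(t\tau)\,\overline{z(t)}\,d\mu_\fp(t)=O(q^{-1/2}).
\]
Let $q\to\infty$ with $\tau$ fixed. By Section \ref{sph} we get
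\[
\int_{\check G_c}\tr R^+(g\tau)\,\overline{z(g)}\,dg=0 .
\]
The left side is the trace of $\tau$ on the $z$-isotypic part of $R^+$. The isotypic parts for characters not fixed by $\tau$ are moved by $\tau$ and contribute no trace. Hence the character of $(R^+)^{\Gd}$ vanishes on $\check G\tau$ for every $\tau$. This completes the proof of Theorem \ref{weight}.\qed

\section{Orthogonality relations}\label{sec4}

\subsection{The weight for reductive subgroups}\label{explicit}
Let $\mathcal C$ be a finite Galois set with an equivariant map $\nu$ to the dominant coweights of $G$. We put $V(\mathcal C)=\bigoplus_{C\in\mathcal C}V_{\nu(C)}$, where $V_\nu$ is the irreducible representation of $\check G$ with highest weight $\nu$. The Galois group acts by permuting chosen highest weight vectors, so $V(\mathcal C)$ is a representation of $\LG$.

Let $H_1$ and $H_2$ be reductive. Let $\mathcal M_i(j)$ be the finite set of geometric conjugacy classes of cocharacters $\mu$ of $H_i$ with $\kappa(\mu)=j$. Each class determines a dominant coweight of $G$. We call the classes in $\mathcal M_i(\frac12)$ \emph{critical}.

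For a cocharacter $\mu$, let $P_\mu$ be the parabolic subgroup of $G$ on whose Lie algebra $\mu$ has non-positive weights, and let $\CF_\mu$ be the variety of its conjugates. For critical $\mu_i$ let $Y_{\mu_i}\subset\CF_{\mu_i}$ be the $H_i$-orbit of $P_{\mu_i}$. Every $G$-orbit $O$ in $\CF_{\mu_1}\times\CF_{\mu_2}$ contains a pair $(P_{\mu_1'},P_{\mu_2'})$, where the $\mu_i'$ are conjugates of the $\mu_i$ in a common torus. Let $\nu(O)$ be the dominant conjugate of $\mu_2'-\mu_1'$.

Let $\mathrm{Orb}$ be the set of all such orbits, for all pairs of critical classes. Let $\mathrm{Comp}$ be the set of geometric components of the intersections $(Y_{\mu_1}\times Y_{\mu_2})\cap O$, each with the coweight $\nu(O)$.

\begin{proposition*}
\
\begin{enumerate}
\item If $H_i$ is reductive, then $S_i=V(\mathcal M_i(\frac12))$ and
\[
A_{i,\fp}=L(\tfrac12,\pi_\fp,S_i)\,L\bigl(1,\pi_\fp,V(\mathcal M_i(1))-\operatorname{Sym}^2S_i\bigr)\bigl(1+O(q^{-3/2})\bigr).
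\]
\item If both subgroups are reductive and all critical cocharacters are minuscule in $G$, then
\begin{equation}\label{Rexp}
R=V(\mathrm{Comp})-V(\mathrm{Orb}).
\end{equation}
\end{enumerate}
\end{proposition*}

\subsection{Action on automorphic periods}\label{orth}
We consider three families of transversal pairs.
\begin{enumerate}
\item[(a)] One datum is a Whittaker datum and the other is arbitrary.
\item[(b)] $G$ is a form of $\PGL(2)$, and $H_1$, $H_2$ are maximal tori.
\item[(c)] $G=G_n\times G_{n+1}$, and $H_1$, $H_2$ are conjugates of the diagonal $G_n$. Here $G_n$ is $\GL(n)$ or $\operatorname{U}(n)$ with $n\ge3$, or $\SO(n)$ with $n\ge5$.
\end{enumerate}
Twists by characters are allowed, as in Section \ref{data}. Multiplicity one is known in cases (b) and (c) \cite{Wa1,AGRS,SZ,Wa3}.

\begin{theorem*}
In each of these cases $R=-\Hom_{\Gd}(S_1,S_2)$. Let $\pi$ be as in Section \ref{global}. Then $L^\Sigma(s,\pi,R)^{-1}$ is a product of $L$-functions of unitary Hecke characters. If $m$ is the order of its pole at $s=1$, then
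\[
\la\CP_1,\CP_2\ra_x=\bigl(C+o(1)\bigr)(\log x)^{-m}\qquad(x\to\infty).
\]
The constant $C$ is non-zero if and only if the finitely many numbers $\la\ell_{1,v},\ell_{2,v}\ra$, $v\in\Sigma$, are non-zero. Moreover $\la\CP_1,\CP_2\ra=\lim_x\la\CP_1,\CP_2\ra_x$, and this is zero when $m>0$.
\end{theorem*}

In case (a) we have $m=0$. In case (b), $m$ is the dimension of the space of maps between the two-dimensional representations of the Weil group induced from the two twisting characters. For two different quadratic fields and trivial characters this gives $m=1$, which reflects the common factor $L(\frac12,\pi)$ in the two Waldspurger formulas. In case (c) with equal twists, $m=2$ for general linear groups and $m=1$ for unitary and orthogonal groups. With different twists, $m=0$.

\begin{remarks}
1. In low rank $R$ can be larger. Let $H_1$ be the diagonal in $\PGL(2)^3$, and let $H_2$ be its conjugate by $(g_1,g_2,g_3)$. For $\{i,j,l\}=\{1,2,3\}$, the Galois group permutes the two fixed points of $g_i^{-1}g_j$ on $\bp^1$ through a quadratic character $\epsilon_l$. Formula \eqref{Rexp} gives
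\[
L(s,\pi,R)=\zeta_k(s)^{-1}\prod_{l=1}^3L(s,\Ad\pi_l\otimes\epsilon_l).
\]

2. For an arbitrary transversal pair, \eqref{Rinv} gives \eqref{intro3} provided that the Euler product of $L(1,\pi,R-R^{\Gd})$, ordered by norm, converges to a non-zero number. This is expected when the Sato--Tate group of $\pi$ is as large as possible, but we do not prove it.
\end{remarks}

\subsection{A local factor which is not rational}\label{elliptic}
Let $k=\mathbb Q$ and let $G=\SO(4)\times\SO(5)$ be split. Let $H_1$, $H_2$ be any two transversal $G(\mathbb Q)$-conjugates of the diagonal $\SO(4)$. We view $d_p$ as a function of $t\in\check T_c$.

\begin{theorem*}
There is no finite set of rational functions $\Psi(t,u)$ such that, for almost every prime $p$, one of them satisfies $d_p(t)=\Psi(t,p^{-1/2})$ identically in $t$.
\end{theorem*}

\subsection{Proofs}

\subsubsection{Proof of Proposition \ref{explicit}}
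The double cosets of $H(\OO)$ in $H(F)$ are indexed by the $\tau$-fixed classes $\mu$. Accordingly $\xi=\sum_\mu\xi_\mu$. The coset of $\mu$ has volume $q^{\|\mu\|_\fh}(1+O(q^{-1}))$, so \eqref{mac} gives
\[
\|\xi_\mu\|_{L^1}\ll(1+|\mu|)^Nq^{-\kappa(\mu)}.
\]
The function $\kappa$ is piecewise linear over $\mathbb Q$, so \eqref{st} implies $\kappa(\mu)\gg|\mu|$. Hence for fixed $j$,
\begin{equation}\label{tail}
\sum_{\kappa(\mu)\ge j}\|\xi_\mu\|_{L^1}=O(q^{-j}).
\end{equation}
Applying \eqref{mac} to the terms with $\kappa(\mu)\le1$, we get
\[
A_{i,\fp}=1+q^{-1/2}\tr V(\mathcal M_i(\tfrac12))(\sigma)+q^{-1}\tr V(\mathcal M_i(1))(\sigma)+O(q^{-3/2}).
\]
This proves (1).

For (2), fix critical $\mu_1,\mu_2$ and put $n_i=\dim\CF_{\mu_i}=\|\mu_i\|_\fg$. Then $\dim Y_{\mu_i}=\|\mu_i\|_{\fh_i}=(n_i-1)/2$. The codimension of the orbit $O$ through $(P_{\mu_1'},P_{\mu_2'})$ is the number of roots on which both $\mu_i'$ take the value $1$. All values on roots lie in $\{0,\pm1\}$, so this number is $\frac12(n_1+n_2)-\la\rho,\nu(O)\ra$.

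By \eqref{transv} the action map
\begin{equation}\label{act}
G\times Y_{\mu_1}\times Y_{\mu_2}\longrightarrow\CF_{\mu_1}\times\CF_{\mu_2}
\end{equation}
is smooth. Hence $(Y_{\mu_1}\times Y_{\mu_2})\cap O$ is smooth of pure dimension $\la\rho,\nu(O)\ra-1$, or empty. It is empty when $\nu(O)$ is central.

For minuscule $\mu$, reduction identifies $K\varpi^\mu K/K$ with $\CF_\mu(\Fq)$, and $H(\OO)\varpi^\mu H(\OO)/H(\OO)$ with $Y_\mu(\Fq)$. If the pair $(h_1,h_2)$ reduces to a point of $O$, then $h_1^{-1}h_2\in K\varpi^{\nu(O)}K$. By \eqref{mac} and the Lang--Weil estimate,
\[
[\xi_{\mu_2},\xi_{\mu_1}]=q^{-1}\sum_C\tr V_{\nu(C)}(\sigma)+O(q^{-3/2}),
\]
where $C$ runs over the $\tau$-fixed components belonging to $(\mu_1,\mu_2)$. Pairs of non-zero classes which are not both critical contribute $O(q^{-3/2})$, by \eqref{L1} and \eqref{tail}. Comparison with \eqref{prime} gives $R^+=V(\mathrm{Comp})$.

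Finally, sum $\phi_t(g_1^{-1}g_2)$ over all $g_i\in K\varpi^{\mu_i}K/K$. By the functional equation of spherical functions the sum is
\[
\#\CF_{\mu_1}\,\#\CF_{\mu_2}\,\overline{\phi_t(\varpi^{\mu_1})}\,\phi_t(\varpi^{\mu_2}).
\]
It also equals $\sum_O\#O\cdot\phi_t(\varpi^{\nu(O)})$. The terms of order $q^{(n_1+n_2)/2}$ give $S_1^*\otimes S_2=V(\mathrm{Orb})$, and \eqref{Rexp} follows.\qed

\subsubsection{Proof of Theorem \ref{orth}}
In case (a) we have $R=0$ by Theorem \ref{weight}. In the other cases we show that $(Y_{\mu_1}\times Y_{\mu_2})\cap O$ has exactly one component whenever $\nu(O)$ is not central. Then $\Gd$ acts trivially on $R$ by \eqref{Rexp}, and \eqref{Rinv} gives the formula for $R$.

The closure $\overline O$ is normal, since Schubert varieties are normal. As \eqref{act} is smooth, $(Y_{\mu_1}\times Y_{\mu_2})\cap\overline O$ is normal, and its part in $O$ is dense. So it is enough to show that this intersection is non-empty and connected. We use the fact that the intersection of $j$ ample divisors in a smooth connected projective variety of dimension greater than $j$ has these properties. We work over $\bar k$.

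\emph{Tori.} The critical cocharacters are the two generators of $X_*(H_i)$, and the varieties $Y_\mu$ are the two fixed points of $H_i$ on $\bp^1$. The two tori have no common fixed point. So each $Y_{\mu_1}\times Y_{\mu_2}$ is a point of the open orbit, which is the only orbit with non-central $\nu$.

In case (c), let $\sV'$ and $\sV$ be the standard representations of $G_n$ and $G_{n+1}$. The first projection identifies $H_i$ with $G_n$, and there are $H_i$-equivariant maps $j_i:\sV'\to\sV$ and $j_i^*:\sV\to\sV'$ with $j_i^*j_i=1$. As an $H_i$-module, $\fg$ is $2\fh_i\oplus\sV'\oplus\sV'^*\oplus1$ in the linear case, and $2\fh_i\oplus\sV'$ in the orthogonal case. In standard coordinates both give $\kappa(\mu)=\frac12\sum_l|\mu_l|$. So the critical cocharacters are, up to sign, the coordinate vectors. They are minuscule in $G$.

\emph{Linear and unitary groups.} There are two critical classes. Their varieties are $\{(x,j_ix):x\in\bp(\sV')\}$ and $\{(y,y\circ j_i^*):y\in\bp(\sV'^*)\}$.

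For two classes of the first kind, the orbit closures are defined by subsets of the conditions $x_1=x_2$ and $j_1x_1=j_2x_2$. Each condition alone defines a non-empty projective space, and both together give a central $\nu$. Two classes of the second kind are treated in the same way.

For classes of different kinds the conditions are $y(x)=0$ and $y(j_2^*j_1x)=0$, or the same with the indices exchanged. They define at most two ample divisors in $\bp^{n-1}\times\bp^{n-1}$, and $2n-2>2$.

\emph{Orthogonal groups.} There is one critical class. Its variety is $\{(x,j_ix):x\in Q\}$, where $Q\subset\bp(\sV')$ is the quadric, of dimension $n-2\ge3$. In each of the two factors an orbit closure imposes no condition, or orthogonality, or equality of the two isotropic lines.
\begin{itemize}
\item With no equality, we cut $Q\times Q$ by at most two ample divisors.
\item With equality in the first factor only, we cut $Q$ by at most one quadric.
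\item With equality in the second factor only, we cut $\bp(j_1\sV'\cap j_2\sV')$, of dimension at least $3$, by at most two quadrics.
\item Equality in both factors gives $\nu=0$.
\end{itemize}
This proves the formula for $R$.

We have found that $-R$ is the sum of the one-dimensional $V_{\nu(O)}$ with $\nu(O)$ central. If $k_O$ is the field of definition of such an orbit, then $\nu(O)$, the norm from $k_O$ to $k$ and the central character of $\pi$ compose to a unitary Hecke character of $k_O$. The function $L^\Sigma(s,\pi,R)^{-1}$ is the product of the $L$-functions of these characters, one for each Galois orbit, and $m$ is the number of trivial ones.

By Mertens' theorem and the prime number theorem for Hecke characters, $\prod_{\fp\in\Sigma_x\smallsetminus\Sigma}L(1,\pi_\fp,R)$ is asymptotic to a non-zero multiple of $(\log x)^{-m}$, and it tends to $L^\Sigma(1,\pi,R)$. Since $\Sigma$ is large, $c_\fp\neq0$ outside $\Sigma$. The remaining assertions follow from Corollary \ref{global}.\qed

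\subsubsection{Proof of Theorem \ref{elliptic}}
Keep the notation of the orthogonal case, now with $n=4$. Put
\[
\mathcal E=\{x\in Q:\ (j_1x,j_2x)=0\}.
\]
The lines $j_1x$ and $j_2x$ are never equal, since the orbit with $\nu=0$ is not met. Thus $\mathcal E$ is the intersection with the orbit whose coweight $\nu_0$ is zero in $\SO(4)$ and $(1,1)$ in $\SO(5)$. By \eqref{act} it is a smooth divisor of bidegree $(2,2)$ in $Q=\bp^1\times\bp^1$, that is, a curve of genus one. Note that $\la\rho,\nu_0\ra=2$.

Write $D_p=\sum[\xi_{\mu_2},\xi_{\mu_1}]$. By \eqref{L1} and \eqref{tail}, the terms with $\kappa(\mu_1)+\kappa(\mu_2)\ge2$ contribute $O(p^{-2})$. Expanding the other terms as in \eqref{double}, we get
\begin{equation}\label{trunc}
D_p(t)=\sum_{\nu\in\mathcal N}N_\nu(p)\,p^{-\la\rho,\nu\ra}\,\Phi_\nu(t,p^{-1})+O(p^{-2}).
\end{equation}
Here $\mathcal N$ is a finite set independent of $p$, the function $\Phi_\nu$ is as in \eqref{mac}, and $N_\nu(p)$ counts the pairs of cosets in these terms with $h_1^{-1}h_2\in Kp^\nu K$.

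Consider $\nu=\nu_0$. Its first component is zero, so $h_1$ and $h_2$ define the same coset in $\SO(4)$, and $\mu_1=\mu_2$. This class is non-zero and has $\kappa<1$, so it is critical. Therefore $N_{\nu_0}(p)=\#\mathcal E(\mathbb F_p)$.

Suppose that one rational function represents $d_p$ on an infinite set of primes. Then the same holds for $D_p=A_{1,p}d_p$, because $A_{1,p}$ is a ratio of $L$-factors \cite{II}. The functions $\Phi_\nu(\cdot,0)$ are distinct irreducible characters. So we can choose $|\mathcal N|$ generic points of $\check T_c$ at which their matrix of values is invertible. Solving \eqref{trunc} at these points shows that $p^{-2}N_{\nu_0}(p)$ is a fixed rational function of $p^{-1/2}$, up to $O(p^{-2})$. Hence
\[
\frac{p+1-\#\mathcal E(\mathbb F_p)}{\sqrt p}
\]
is a rational function of $p^{-1/2}$, up to $O(p^{-1/2})$. It is bounded by Hasse's theorem, so it has a limit along our set of primes.

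If finitely many rational functions covered almost all primes, this sequence would have finitely many limit points. But it is the sequence of normalized Frobenius traces of the Jacobian of $\mathcal E$, and so it is dense in $[-2,2]$. This is due to Hecke and Deuring when the Jacobian has complex multiplication, and follows from the Sato--Tate theorem \cite{BGHT} otherwise.\qed

\appendix
\section{Spherical functions}\label{app}

\subsection{The formulas of Macdonald and Plancherel}\label{sph}
Let $\nu$ be a $\tau$-fixed dominant coweight. The double coset $K\varpi^\nu K$ has volume $q^{2\la\rho,\nu\ra}(1+O(q^{-1}))$. Macdonald's formula gives
\begin{equation}\label{mac}
\begin{aligned}
\phi_t(\varpi^\nu)&=q^{-\la\rho,\nu\ra}\Phi_\nu(t,q^{-1}),\\
\Phi_\nu(t,q^{-1})&=\tr V_\nu(t\tau)+O\bigl(q^{-1}(1+|\nu|)^N\bigr).
\end{aligned}
\end{equation}
Here $\Phi_\nu(t,u)$ is a Laurent polynomial in $t$ with coefficients rational in $u$, and it depends on $\fp$ only through $\tau$. The exponent $N$ depends only on $G$. The second line is obtained by expanding the numerator in Macdonald's formula and applying the twisted Weyl character formula to each of its boundedly many terms. Both formulas are stated for unramified groups in \cite{CCH}.

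The spherical Plancherel measure $\mu_\fp$ is the probability measure on tempered parameters for which
\begin{equation}\label{planch}
\int\phi_t(g)\,d\mu_\fp(t)=\begin{cases}1,&g\in K,\\0,&g\notin K.\end{cases}
\end{equation}
As $q\to\infty$ with $\tau$ fixed, it converges weakly to the image of the Haar measure of $\check G_c\tau$ \cite[Proposition 5.3]{ST}.

\subsection{Proof of Lemma \ref{form}}
Let $\|\cdot\|\ge1$ be a norm on $G(F)$. We use two known estimates.
\begin{enumerate}
\item[(i)] There is $d$ such that, for $l\in L(F)$,
\[
\int_{U(F)}\Xi(lu)(1+\log\|lu\|)^{-d}\,du\ll\delta_P(l)^{-1/2}\,\Xi^L(l).
\]
See \cite{HC2} and \cite[Proposition II.4.5]{Wa2}.
\item[(ii)] Let $N_0$ be the unipotent radical of a minimal parabolic $F$-subgroup, and let $a_0:N_0(F)\to F$ be a non-degenerate additive character. For every $\delta>0$ there is $\epsilon>0$ such that $\Xi(n)\|n\|^\epsilon(1+|a_0(n)|)^{-\delta}$ is integrable on $N_0(F)$ \cite[Corollary B.3.1]{BP}.
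\end{enumerate}

Let $\bar u$ be the image of $u\in U(F)$ in the vector space $U/[U,U]$. Take $N_0\supset U$, so that $|a_0(u)|\ll|\bar u|$. Restrict the integral in (ii) to the product of $U(F)$ and a compact neighbourhood of $1$ in $N_0\cap L$. We see that for every $\delta'>0$ the function $\Xi(u)\|u\|^\epsilon(1+|\bar u|)^{-\delta'}$ is integrable on $U(F)$ for some $\epsilon>0$.

The constituents of $U/[U,U]$ are pairwise non-isomorphic, so $a$ generates the dual $L$-module. Hence the functions $l\mapsto a(lul^{-1})$ with $|\bar u|\asymp1$ form a compact family of non-zero regular functions on $L$. For a compact neighbourhood $\Omega$ of $1$ in $L(F)$ and small $\delta'$, this gives
\[
\int_\Omega(1+|a(lul^{-1})|)^{-\delta}\,dl\ll(1+|\bar u|)^{-\delta'} .
\]
Conjugation by $\Omega$ changes $\Xi(u)\|u\|^\epsilon du$ by bounded factors. So for some $\epsilon>0$,
\begin{equation}\label{U}
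\int_{U(F)}\Xi(u)\,\|u\|^\epsilon\,(1+|a(u)|)^{-\delta}\,du<\infty .
\end{equation}

Now let $h\in H_0(F)$. Then $\delta_P(h)=1$ and $a(hu)=a(u)$. Split the integral of $\Xi(hu)(1+|a(u)|)^{-\delta}$ over $U(F)$ at $\|u\|=\|h\|^b$. By (i), the range $\|u\|\le\|h\|^b$ contributes $O(\Xi^L(h)(1+\log\|h\|)^d)$. In the other range, for a constant $b'$ depending only on $G$,
\[
\Xi(hu)\ll\|h\|^{b'}\Xi(u)\le\|h\|^{b'-b\epsilon}\,\Xi(u)\|u\|^\epsilon .
\]
By \eqref{U} this range contributes $O(\Xi^L(h))$ if $b$ is large. Finally, $\Xi^L(h)(1+\log\|h\|)^d$ is integrable on $H_0(F)$. This follows from the Cartan decomposition of $H_0(F)$, Harish-Chandra's bound for $\Xi^L$, and the inequality $\kappa(\mu)\gg|\mu|$.\qed

\end{document}
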